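\documentclass[aps,pre,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\Cov}{\mathrm{Cov}}

\begin{document}
\title{Scaling and decorrelation of nonlinear growth with dilution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the one-dimensional Kardar-Parisi-Zhang equation on a line that
expands as $t^\gamma$, including the dilution of the deposited matter. The
Hopf-Cole transformation does not linearize this equation. We prove that, for
every $\gamma>0$, its fluctuations grow as $t^{1/3}$ and its correlation
length as $t^{2/3}$, and we identify the scaling limit as a discounted last
passage problem in the directed landscape. The interface decorrelates exactly
when $\gamma>2/3$, and then its covariance approaches a delta function with
prefactor $t^{4/3}$. The limit distribution has an explicit upper tail, which
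changes with $\gamma$.
\end{abstract}

\maketitle

\section{Introduction}

The rim of a growing cell colony becomes rougher and longer at the same time.
Roughening is usually idealized by the Eden model~\cite{eden} and, in the
continuum, by the Kardar-Parisi-Zhang (KPZ) equation~\cite{kpz}. On a fixed
line this equation follows the Family-Vicsek ansatz~\cite{family}:
fluctuations have size $t^\beta$ and are correlated over a distance $t^{1/z}$,
with $\beta=1/3$ and $z=3/2$. Lengthening can be idealized by letting a flat
substrate expand as $t^\gamma$. The matter already deposited must then cover a
larger region, which adds a damping term called dilution.

Escudero solved the linear equations of this kind~\cite{esc1,esc2} and posed
the nonlinear problem in Ref.~\cite{open}. Does the KPZ equation with dilution
keep the classical scaling? Above which value of $\gamma$ does the substrate
outrun the correlations? Does dilution remove the memory of early times, as it
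does in the linear case? The obstacle he identified is that the Hopf-Cole
transformation now yields a nonlinear equation of Gompertz type.

Later work has dealt with growth without dilution. Simulations of lattice
models enlarged by column duplication show a change of regime at
$\gamma=1/z$~\cite{ctfo,co}. Barraquand, Le Doussal and Rosso mapped KPZ
equations with time dependent coefficients to the standard one in a quadratic
potential, and obtained exponents and some exact solutions~\cite{blr}. They
set aside the case in which a term proportional to the height appears. On a
fixed line the rigorous theory reaches from the one-point
distribution~\cite{acq} to convergence to the KPZ fixed point~\cite{qs,virag}
and to the directed landscape~\cite{dov,wu}. These results concern the linear
stochastic heat equation. We know of no earlier derivation of the exponents in
the presence of dilution.

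Here we answer the three questions on the infinite line and find the scaling
limit. We write the height as the value of a discounted control problem, a
classical idea for damped Hamilton-Jacobi equations~\cite{fs}, and use the
parabolic change of variables of Ref.~\cite{blr}. The main new step is
Lemma~2. It shows that over a short interval growth and dilution change the
payoff of every control by a small relative amount, uniformly in time.

\section{Linear growth}

The linear theory indicates what to expect. In one dimension, with a
relaxation operator of order $\zeta>1$, one has $z=\zeta$ and $2\beta+1/z=1$.
The interface decorrelates for $\gamma>1/z$~\cite{esc1,open}. With dilution,
the large scale covariance in this regime is proportional to
$t\,\delta(y-y')$, where $y$ is the physical position. The autocorrelation
between times $s\ll t$ decays as $(s/t)^{\beta+\gamma}$. Without dilution the
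prefactor $t$ becomes $t^\gamma$ when $\gamma>1$, because early fluctuations
are stretched and never damped.

Thus with dilution the prefactor is just the variance times the correlation
length. The KPZ exponents then suggest the threshold $2/3$, the prefactor
$t^{4/3}$ and the autocorrelation exponent $1/3+\gamma$. We shall prove the
first two predictions, and the third as a bound.

\section{Nonlinear growth}

In the comoving coordinate $x=y/t^\gamma$ we consider, for $t\ge t_0>0$,
\begin{equation}\label{kpz}
\partial_t h=\frac{\partial_x^2h+(\partial_xh)^2}{4t^{2\gamma}}
-\frac{\kappa}{t}h+\frac1{12}+t^{-\gamma/2}\xi(x,t),\qquad h(x,t_0)=0,
\end{equation}
where $x\in\mathbb R$ and $\xi$ is a standard white noise. The dilution
equation of Ref.~\cite{open} has $\kappa=\gamma$, and we allow any $\kappa>0$.
Nonzero KPZ coefficients can be brought to these values by a choice of units.
Changing the deterministic forcing only adds a function of time to $h$, and
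the value $1/12$ centers the height. By definition $h=\ln u$, where $u$ is the
mild It\^o solution of
\begin{equation}\label{gomp}
\partial_t u=\frac{\partial_x^2u}{4t^{2\gamma}}+\frac u{12}
-\frac\kappa t\,u\ln u+t^{-\gamma/2}u\,\xi,\qquad u(x,t_0)=1 .
\end{equation}
Its existence and uniqueness are proved in Lemma~1.

Let $\mathcal L$ be the directed landscape~\cite{dov} and put
$\mathcal R_{s,t}(y,y')=\mathcal L(s,y;t,y')+(y'-y)^2/(t-s)$. For
$0<\epsilon\le1/2$ and $\sigma_k=\epsilon^{1-k/m}$ define
\begin{equation}\label{limit}
\hh_{\epsilon,m}(r)=\max_{\substack{r_0,\dots,r_{m-1}\\ r_m=r}}\;
\sum_{k=0}^{m-1}\sigma_{k+1}^\kappa\left[
\mathcal R_{\sigma_k,\sigma_{k+1}}(\sigma_k^\gamma r_k,\sigma_{k+1}^\gamma r_{k+1})
-\frac{(\sigma_k\sigma_{k+1})^\gamma(r_{k+1}-r_k)^2}{\sigma_{k+1}-\sigma_k}\right].
\end{equation}
This is a last passage problem in which the weight collected at time $\sigma$
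is discounted by $\sigma^\kappa$. We write $\ell(t)=t^{2/3-\gamma}$ for the
comoving size of the physical distance $t^{2/3}$.

\medskip\noindent{\bf Theorem.} {\it Let $\gamma,\kappa,t_0>0$.

(a) As $t\to\infty$, the process $r\mapsto t^{-1/3}h(r\ell(t),t)$ converges,
in finite dimensional distributions and with all moments, to a stationary
process $\hh$. This process is the limit in law of $\hh_{\epsilon,m}$ as
$m\to\infty$ and then $\epsilon\to0$.

(b) Its upper tail is
\begin{equation}\label{tail}
\lim_{b\to\infty}b^{-3/2}\ln\PP(\hh(0)>b)=-\tfrac43\sqrt{1+3\kappa}.
\end{equation}

(c) The function $\mathcal C_t(r)=t^{-2/3}\Cov[h(0,t),h(r\ell(t),t)]$
converges locally uniformly to a continuous function $\mathcal C$ with
$\mathcal C(0)>0$. For every $a>0$ with $a(3\gamma-2)<6\kappa+2$,
\begin{equation}\label{decay}
0\le\mathcal C_t(r)\le C_a(1+|r|)^{-a},\qquad t\ge2t_0 .
\end{equation}

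(d) For $2t_0\le s\le t/2$ and all $x,x'$,
\[
0\le\Cov[h(x,s),h(x',t)]\le C(st)^{1/3}(s/t)^{\kappa+1/3}\ln(t/s).
\]}

Part (c) is the Family-Vicsek ansatz with $\beta=1/3$ and $z=3/2$. It also
gives the threshold. Two distinct comoving points are at scaled distance
$r=(x-x')t^{\gamma-2/3}$, so
\begin{equation}\label{threshold}
\lim_{t\to\infty}\mathrm{Corr}[h(x,t),h(x',t)]=
\begin{cases}1,&\gamma<2/3,\\
\mathcal C(x-x')/\mathcal C(0),&\gamma=2/3,\\
0,&\gamma>2/3.\end{cases}
\end{equation}
For $\kappa=\gamma$ one can always take $a=2$ in Eq.~(\ref{decay}). Dominated
convergence then gives, for all $\gamma>2/3$ and in the sense of measures,
\begin{equation}\label{white}
t^{\gamma-4/3}\Cov[h(x,t),h(x',t)]\longrightarrow A\,\delta(x-x'),\qquad
A=\int\mathcal C(r)\,dr\in(0,\infty).
\end{equation}
In physical coordinates the covariance is $At^{4/3}\delta(y-y')$, however fast
the substrate grows.

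Two smaller questions of Ref.~\cite{open} have elementary answers. First,
Galilean invariance survives dilution if the tilt is diluted too. Substitution
shows that $h(x+\phi(t),t)+vt^{-\kappa}x+\psi(t)$ solves the same equation,
with tilted initial data and a translated noise, provided
\[
\dot\phi=\tfrac12vt^{-2\gamma-\kappa},\qquad
\dot\psi+\kappa\psi/t=\tfrac14v^2t^{-2\gamma-2\kappa}.
\]
Second, without noise the threshold is $1/2$. Take smooth, periodic,
nonconstant initial data and drop the forcing. In the time variable
$\int t^{-2\gamma}dt$, the function $t^\kappa h$ solves a heat equation whose
drift is bounded, by the maximum principle for $\partial_xh$. If
$\gamma\le1/2$ this time diverges, and Harnack's inequality flattens
$t^\kappa h$. If $\gamma>1/2$ it stays finite, and the final profile is
nonconstant by backward uniqueness~\cite{lm}.

\section{Discrete growth}

From now on $C$ and $c$ are positive constants that depend only on
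$\gamma,\kappa,t_0$, unless we say otherwise. We use the norm
$\|X\|_*=\inf\{a>0:\EE\exp|X/a|^{3/2}\le2\}$. Suppose that $\Xi$ is a field on
$\mathbb R$ or $\mathbb R^2$ and that the supremum of $|\Xi|$ over each unit
cell has norm at most one. Summing the tail probabilities over the cells gives
\begin{equation}\label{union}
\big\|\sup_r\,(|\Xi(r)|-a|r|)\big\|_*\le C\ln(2/a),\qquad 0<a\le1 .
\end{equation}

We need three facts about the fixed line. Let $Z$ be the Green function of
$\partial_tZ=\frac14\partial_y^2Z+\frac1{12}Z+Z\hat\xi$, with $\hat\xi$ a white
noise, and write
\[
Z(s,y;t,y')=p_{t-s}(y'-y)\,e^{R_{s,t}(y,y')},\qquad
p_\tau(y)=(\pi\tau)^{-1/2}e^{-y^2/\tau}.
\]
It is $2e^{(t-s)/12}$ times the Green function of the works cited below,
evaluated at doubled times and positions.

(F1) The field $R_{s,t}$ is continuous, stationary in $(y,y')$ and symmetric
in law, and fields on disjoint time intervals are independent. The function
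$Z$ obeys the semigroup identity, and $e^{R_{s,t}-(t-s)/12}$ is the average of
the Wick exponential of the noise along a Brownian bridge~\cite{ajrs}. That
average is the martingale limit obtained by replacing the noise with its means
on finer and finer space-time cells.

(F2) If $\Delta\ge1$ and $t-s\le\Delta$, then for every square $S$ of side
$\Delta^{2/3}$
\begin{equation}\label{box}
\big\|\sup_S|R_{s,t}|\big\|_*\le C\Delta^{1/3}.
\end{equation}
To see this, take first $t-s=\Delta$. The tail bounds of Ref.~\cite{cg} give
$\|R(y,y')\|_*\le C\Delta^{1/3}$, and Theorem~1.3 of Ref.~\cite{cgh} gives
\begin{equation}\label{incr}
\|R(y,y')-R(y,y'')\|_*\le C|y'-y''|^{1/2},\qquad |y'-y''|\le\Delta^{2/3}.
\end{equation}
Chaining yields Eq.~(\ref{box}). For $t-s\le1$, rescaling gives the problem of
duration one with a weaker noise, whose Green function is a conditional
expectation of the original one. Jensen's inequality then gives
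$\EE e^{qR}\le e^{C|q|^3}$ for $|q|\ge1$. The increments of $e^R$ are
$O(|y'-y''|^{1/2})$ in every $L^p$ (Ref.~\cite{ajrs}, Lemma~3.4). Kolmogorov's
criterion applied to $e^{qR}$ gives $\EE\sup e^{qR}\le e^{C|q|^3}$ on unit
squares, which is Eq.~(\ref{box}) with $\Delta=1$. Larger squares follow by a
union bound.

(F3) As $T\to\infty$, the field $T^{-1/3}R_{Ts,Tt}(T^{2/3}y,T^{2/3}y')$
converges in law, locally uniformly, to $\mathcal R_{s,t}(y,y')$~\cite{wu}.
Each $\mathcal R_{s,t}(y,y')$ has the law of $(t-s)^{1/3}\chi$, where $\chi$
is a GUE Tracy-Widom variable and
$\ln\PP(\chi>b)\sim-\frac43b^{3/2}$~\cite{dov,tw}.

We now discretize Eq.~(\ref{gomp}). Given a partition $\mathcal P$ of time
with points $s_j$, put
\[
g_j=s_j^\gamma,\qquad\theta_j=(s_j/s_{j+1})^\kappa,\qquad
\tau_j=(s_{j+1}-s_j)/(g_jg_{j+1}).
\]
Replace $t^\gamma$ by its piecewise linear interpolation $g(t)$, and replace
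the logarithmic term by the jumps $u\to u^{\theta_j}$ at the times $s_j$. The
resulting scheme is
\begin{equation}\label{scheme}
u_{j+1}(x')=\int K_j(x,x')u_j(x)^{\theta_j}dx,\qquad
K_j(x,x')=p_{\tau_j}(x'-x)\,e^{R_{s_j,s_{j+1}}(g_jx,\,g_{j+1}x')},
\end{equation}
where $R$ is built from the white noise
$\hat\xi(y,t)=g(t)^{-1/2}\xi(y/g(t),t)$. Indeed, let $X$ be a Brownian bridge
with variance rate $1/(2g^2)$ on an interval where $g$ is affine. Then $gX$
has the mean and covariance of a Brownian bridge with rate $1/2$, and the
formula for $K_j$ follows from (F1). We write $u_{\mathcal P}$ for the scheme
and $h_{\mathcal P}=\ln u_{\mathcal P}$.

\medskip\noindent{\bf Lemma 1.} {\it Equation~(\ref{gomp}) has a unique
nonnegative mild solution whose moments are all bounded uniformly in $x$ on
bounded time intervals. It is the $L^2$ limit of $u_{\mathcal P}$ as the mesh
tends to zero.}

\medskip\noindent{\it Proof.} The jumps enter the mild equation of
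$u_{\mathcal P}$ as sources $u^{\theta_j}-u\le1-\theta_j$. The Burkholder and
Gronwall inequalities therefore bound all moments uniformly in $\mathcal P$.
The usual heat kernel estimates then give uniform $L^p$ continuity, up to
errors that vanish with the mesh. Moreover
\[
u^\theta-u=-(1-\theta)u\ln u+O\big((1-\theta)^2(1+u^2)\big).
\]
So $u_{\mathcal P}$ solves the mild form of Eq.~(\ref{gomp}) with an error
that tends uniformly to zero in $L^2$.

We treat the logarithm by truncation, in the spirit of Ref.~\cite{dkz}.
Clipping its argument to $[e^{-M},e^M]$, with $M\ge1$, gives
\[
|u\ln u-v\ln v|\le2M|u-v|+Ce^{-M/2}(1+u^2+v^2).
\]
For two solutions with total error $\varepsilon$, the distance
$D(t)=\sup_x\|u-v\|_2$ thus obeys
\[
D(t)\le\varepsilon+Ce^{-M/2}+CM\int_{t_0}^tD(s)\,ds
+C\Big(\int_{t_0}^t\frac{D(s)^2}{\sqrt{t-s}}\,ds\Big)^{1/2},
\]
with constants that depend on the time horizon. Hence
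$D(t)\le C(\varepsilon+e^{-M/2})e^{CM(t-t_0)}$. Letting $\varepsilon\to0$ and
then $M\to\infty$ gives $D\to0$ on an interval of fixed length, and we repeat
the argument on the following intervals. This proves uniqueness and the Cauchy
property, and the same truncation shows that the limit is a solution.
$\square$

\medskip
By uniqueness $u$ is stationary in $x$. By (F1), its values are limits of
increasing functions of independent variables. Harris' inequality then gives
the nonnegativity of the covariances in the Theorem.

The scheme has a variational form. Take a \emph{run} of consecutive steps,
relabeled $s_0<\dots<s_n$. For a function $\varphi(x_0,\dots,x_n)\ge0$ define
\[
V_0=\varphi,\qquad V_{j+1}=\int K_j(x_j,x_{j+1})V_j^{\theta_j}dx_j,\qquad
V[\varphi]=V_n .
\]
The evolution of a height profile $f$ over the run is
$\Phi f=\ln V[e^{f(x_0)}]$. Since $\theta_j\le1$, the map $V$ is subadditive as
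well as monotone.

Fix the noise. Let $Q$ be a law for a path $(X_0,\dots,X_n)$, with expectation
$E$, and let $q_j$ be the conditional density of $X_j$ given all later
positions. We consider only laws with finite second moments and
$E|\ln q_j|<\infty$. Define the payoff
\[
J=\sum_{j<n}w_{j+1}A_j,\qquad A_j=E\ln\frac{K_j(X_j,X_{j+1})}{q_j},\qquad
w_j=(s_j/s_n)^\kappa .
\]
If $|F|$ grows at most linearly, then
\begin{equation}\label{var}
\ln V[e^F](x)=\max_{Q:\,X_n=x}\{J+w_0EF\}.
\end{equation}
Indeed, Jensen's inequality gives $E\ln V_{j+1}\ge A_j+\theta_jE\ln V_j$, with
equality when $q_j\propto K_jV_j^{\theta_j}$. We multiply by $w_{j+1}$ and sum,
using $w_{j+1}\theta_j=w_j$. The optimal law is in the allowed class because
$|R|$ grows at most linearly, by Eqs.~(\ref{union}) and (\ref{box}).

\section{Short intervals}

We compare an arbitrarily fine run with a single step. Let
$s=s_0<\dots<s_n=t$ and $\Delta=t-s=\delta t$. Let $\bar K$ and $\tau$ be the
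kernel and the parameter in Eq.~(\ref{scheme}) for the single step from $s$ to
$t$, formed with the same $R$. The point $X_n$ may now be random, and the path
may continue beyond time $t$. Put
\[
G=\delta\,t^{2\gamma-1}EX_n^2,\qquad \mathcal K=E(X_n-X_0)^2/\tau .
\]

\medskip\noindent{\bf Lemma 2.} {\it Let $\delta\le\delta_0$, where
$\delta_0=\delta_0(\gamma,\kappa)$ is small. There are a functional
$\bar J(Q)$ and a random variable $N\ge1$, with
$\|N\|_*\le C(1+\Delta)^{1/3}\ln(1/\delta)$, such that for all $Q$
\begin{align}
\bar J&\le E\ln[\bar K(X_0,X_n)/q],\label{l1}\\
\bar J&\le N+3\delta G-\mathcal K/2,\label{l2}\\
|J-\bar J|&\le C\delta\,(N+G+|\bar J|),\label{l3}\\
J&\le C(N+\delta G)-\mathcal K/4.\label{l4}
\end{align}
Here $q$ is the conditional density of $X_0$ given the positions from time $t$
on. Equality holds in Eq.~(\ref{l1}) for a suitable conditional law of
$X_1,\dots,X_{n-1}$, which we call the bridge. Also
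$|R_{s,t}(y,y')|\le N+\delta^2(y^2+y'^2)/t$. The constants do not change if
$\delta_0$ is decreased.}

\medskip\noindent{\it Proof.} Pass to the physical positions $Y_j=g_jX_j$. Let
$B_j$ be defined as $A_j$, but with the kernel $Z$ and the conditional density
of $Y_j$. Put $v_j=(g_{j+1}-g_j)/(s_{j+1}-s_j)$ and $W_j=g_jEX_j^2$. The
identity
\[
gg'(x'-x)^2=(g'x'-gx)^2-(g'-g)(g'x'^2-gx^2)
\]
gives
\begin{equation}\label{AB}
A_j=B_j+\tfrac12\ln(g_{j+1}/g_j)+v_j(W_{j+1}-W_j).
\end{equation}
Write $B_{ij}=B_i+\dots+B_{j-1}$, $B=B_{0n}$ and $\bar v=(g_n-g_0)/\Delta$, and
define
\[
\bar J=B+\tfrac12\ln(g_n/g_0)+\bar v(W_n-W_0).
\]
By the semigroup identity and the positivity of relative entropy,
\begin{equation}\label{semi}
B_{ij}\le E\ln[Z(s_i,Y_i;s_j,Y_j)/q_{ij}],
\end{equation}
where $q_{ij}$ is the conditional density of $Y_i$ given the positions from
time $s_j$ on. Equality holds if the intermediate positions have conditional
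density proportional to the product of the kernels $Z$. The case $i=0$, $j=n$
is Eq.~(\ref{l1}).

For $i<j$ let
\[
N_{ij}=\sup_{y,y'}\big[\,|R_{s_i,s_j}(y,y')|-\delta^2(y^2+y'^2)/t\,\big],
\]
and let $N_{00}=0$. Measure lengths in units of $(1+\Delta)^{2/3}$ and apply
Eq.~(\ref{box}), together with Eq.~(\ref{union}) for $a=\delta^3$. This gives
$\|N_{ij}\|_*\le C(1+\Delta)^{1/3}\ln(1/\delta)$.

Now use $y^2+y'^2\le3y'^2+2(y-y')^2$, $2\delta^2/t\le1/(4\Delta)$ and
$\int p_\tau(y)e^{3y^2/4\tau}dy=2$. Jensen's inequality in Eq.~(\ref{semi})
yields
\begin{equation}\label{energy}
B_{ij}\le N_{ij}+1+\frac{3\delta^2}{t}EY_j^2-\frac{E(Y_j-Y_i)^2}{2\Delta}.
\end{equation}
The same computation in Eq.~(\ref{l1}) gives Eq.~(\ref{l2}) with $N_{0n}+1$ in
place of $N$.

For $i<n$ put $D_i=E(Y_n-Y_i)^2/\Delta$ and $\nu_i=N_{0i}+N_{in}+2$. From
Eq.~(\ref{energy}),
\[
B_{0i}\le N_{0i}+1+6\delta G+D_i/4,\qquad
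B_{in}\le N_{in}+1+3\delta G-D_i/2 .
\]
The left sides add up to $B$. Thus $D_i/4\le\nu_i+G-B$ and
$B_{0i}\ge B-\nu_i-G$, so that
\begin{equation}\label{partial}
D_i+|B_{0i}|\le C(\nu_i+G+|B|).
\end{equation}
Next let $e_i=g_n|W_i-W_n|/t$. Since $g_n/g_i=1+O(\delta)$, the Cauchy-Schwarz
inequality gives
\begin{equation}\label{ei}
e_i\le C\big(\sqrt{GD_i}+\delta D_i+G\big).
\end{equation}

The slopes $v_j$ are monotone and $O(g_n/t)$. Together with $\bar v$ they lie
in an interval of length $C\delta g_n/t$. Put
$\Sigma=(t/g_n)\sum_{0<j<n}|v_j-v_{j-1}|e_j$. Summation by parts, with
$W_j-W_n$ in place of $W_j$, gives
\[
\Big|\sum_{j<n}(v_j-\bar v)(W_{j+1}-W_j)\Big|\le C\delta e_0+\Sigma,\qquad
\Big|\sum_{j<i}v_j(W_{j+1}-W_j)\Big|\le C(e_0+e_i)+\Sigma .
\]
We insert these bounds and Eq.~(\ref{AB}) into
\[
J=\sum_{j<n}A_j-\sum_{0<i<n}(w_{i+1}-w_i)\sum_{j<i}A_j ,
\]
where the weights $w_{i+1}-w_i$ have total mass $O(\delta)$. The result is
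\[
|J-\bar J|\le\sum_{i<n}\mu_i(|B_{0i}|+e_i+1),
\]
with deterministic $\mu_i\ge0$ of total mass at most $C\delta$.

Define $N=\nu_0+\delta^{-1}\sum_i\mu_i\nu_i$, which has the stated norm by the
triangle inequality. Equations~(\ref{partial}) and (\ref{ei}) give
$|J-\bar J|\le C\delta(N+G+|B|)$. For small $\delta_0$ they also give
\[
|\bar J-B|\le C(1+e_0)\le C(N+G)+|B|/2 .
\]
Hence $|B|\le2|\bar J|+C(N+G)$, and Eq.~(\ref{l3}) follows. Finally, write
$\bar J=N+3\delta G-e$ with $e\ge\mathcal K/2$. Then Eq.~(\ref{l3}) gives
$J\le C(N+\delta G)-e/2$, which implies Eq.~(\ref{l4}). $\square$

\section{Localization}

We fix $\delta_0$ and call a run a \emph{block} if
$\delta_0/4\le\delta\le\delta_0$. Any fine enough partition of an interval
$[s,t]$ with $t\ge2s$ splits into blocks. Let $h^s$ denote the solution that
starts from zero at time $s\ge t_0$. The next estimate holds for it too, with
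the same constant.

\medskip\noindent{\bf Lemma 3.} {\it Split $\mathcal P$ into blocks. At the
end $t$ of any block, and for any $x_0$,
\[
\big\|\sup_x\,\big(|h_{\mathcal P}(x,t)|-t^{1/3}|x-x_0|/\ell(t)\big)\big\|_*
\le Ct^{1/3}.
\]}

\noindent{\it Proof.} Consider one block $[s,t]$, and write $\ell=\ell(t)$ and
$\theta=(s/t)^\kappa$. If $X_n=x$ with $|x|\le\ell$, then $G\le t^{1/3}$. Also
$\ell^2/\tau$ is comparable to $t^{1/3}$. Equation~(\ref{l4}) bounds $J$ from
above for every $Q$. For a lower bound take $X_0$ uniform on
$[x-\sqrt\tau,x+\sqrt\tau]$, joined to $x$ by the bridge. Then
$|\bar J|\le N+Ct^{1/3}$, so $J\ge-C(N+t^{1/3})$ by Eq.~(\ref{l3}).

For other values of $x$ we translate the noise $\xi$ to the nearest point of
$\ell\mathbb Z$. In this way Eq.~(\ref{var}) gives a field $H(x)$, constant on
cells of length $\ell$ and with $\|H(x)\|_*\le C$, such that
\begin{equation}\label{block}
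\theta\inf_{|x'-x|\le C\ell}f(x')-t^{1/3}H(x)\le\Phi f(x)\le
t^{1/3}H(x)+\sup_{x'}\Big\{\theta f(x')-ct^{1/3}\frac{(x'-x)^2}{\ell^2}\Big\}.
\end{equation}
If $|f(x)|\le b+a|x|$ with $0\le a\le t^{1/3}/\ell$, it follows that
$|\Phi f(x)|\le b+a|x|+t^{1/3}(H(x)+C)$.

By stationarity we may take $x_0=0$. Let $t=T_0>T_1>\cdots$ be the ends of the
blocks, and put
\[
a_k=4^{-k}t^{1/3}/\ell(t),\qquad
b_k=\sup_x\,(|h_{\mathcal P}(x,T_k)|-a_k|x|).
\]
As $\delta_0$ is small, $8^{-k}\le a_k\ell(T_k)/T_k^{1/3}\le1$. Therefore
\[
b_k\le b_{k+1}+CT_k^{1/3}+\sup_x\big(T_k^{1/3}H_k(x)-\tfrac34a_k|x|\big).
\]
By Eq.~(\ref{union}) the last term has norm at most $C(k+1)T_k^{1/3}$. The
$T_k$ decrease geometrically and $b_k=0$ at the initial time, so summing over
$k$ proves the lemma. $\square$

\medskip
Lemmas 1 and 3 show that, for $t\ge2t_0$, $u(x,t)>0$ almost surely and
\begin{equation}\label{size}
\|h(x,t)\|_*\le Ct^{1/3}.
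\end{equation}

We next show that the height depends little on early times and on distant
noise. Let $s=t_0$ or $s\ge2t_0$. Assume $\Lambda=t/s\ge2$ and put
$\ell_*=\max\{\ell(s),\ell(t)\}$.

\medskip\noindent{\bf Lemma 4.} {\it There is a constant $C_1$ such that the
following holds for all $L\ge C_1\ln\Lambda$. Let $h'$ be the solution obtained
by resampling the noise after time $s$ in the region
$|x|>C_1L\ell_*\ln\Lambda$. With probability at least $1-Ce^{-cL^{3/2}}$,
\[
|h(0,t)-h^s(0,t)|\le CL\Lambda^{-\kappa-1/3}t^{1/3},\qquad
|h(0,t)-h'(0,t)|\le e^{-L/2}.
\]}

\noindent{\it Proof.} Divide $[t_0,s]$ and $[s,t]$ into blocks, and each block
into $2^\omega$ steps of equal ratio. All bounds will be uniform in $\omega$.

\emph{One block.} Let the block end at time $T$, put $\ell=\ell(T)$, and let
$X_n=x$ with $|x|\le\ell$. We use dyadic chaining, as is customary for
transversal fluctuations~\cite{bss}. Let $P$ be one of the $2^l$ dyadic pieces
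of level $l\le\omega$, and let $\Delta_PX$ be the increment of the path across
it. This piece splits the block into at most three runs, each of relative
length at least $c2^{-l}$.

Apply Eq.~(\ref{l4}) to each run. The terms $\delta G$ are at most
$C\delta_0^2T^{2\gamma-1}$ times the sum of $\ell^2$ and the three mean square
increments. Each $1/\tau$ is at least $T^{2\gamma-1}/(2\delta_0)$. For small
$\delta_0$ the increments are therefore absorbed by the terms $\mathcal K$, and
\begin{equation}\label{three}
J\le T^{1/3}\Big\{2^{l/4}H-c\,\ell^{-2}E\big[(X_0-x)^2+2^l(\Delta_PX)^2\big]\Big\}.
\end{equation}
Here $H$ is enlarged to dominate $C2^{-l/4}(1+NT^{-1/3})$ for all the runs and
levels involved. At level $l$ there are at most $3\cdot2^l$ variables $N$, of
norm at most $C(l+1)T^{1/3}$. So we still have $\|H\|_*\le C$.

Let $\Phi^I$ be $\Phi$ with all integrations restricted to an interval $I$
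that contains $[x-L\ell,x+L\ell]$. We claim that, for large $L$,
\begin{equation}\label{local}
H\le L\ \text{ and }\ |f(x')|\le T^{1/3}(L+2|x'|/\ell)\ \ \forall x'
\quad\Longrightarrow\quad0\le\Phi f(x)-\Phi^If(x)\le e^{-L}.
\end{equation}
Put $\rho_l=2^{-l/4}L\ell/7$, so that $\sum_l\rho_l\le L\ell$. Every point of
the partition is reached from $T$ through at most one piece of each level. A
path that leaves $I$ thus has $|\Delta_Px|>\rho_l$ for some $P$. By
subadditivity, for any $\lambda_l\ge0$,
\[
e^{\Phi f(x)}\le e^{\Phi^If(x)}+\sum_PV\big[e^{f(x_0)+\lambda_l(|\Delta_Px|-\rho_l)}\big].
\]
Take $\theta\lambda_l=c2^lT^{1/3}\rho_l/\ell^2$, with $c$ as in
Eq.~(\ref{three}) and $\theta$ as in Eq.~(\ref{block}). By Eqs.~(\ref{var}) and
(\ref{three}), the term of $P$ is at most
$\exp[T^{1/3}(C2^{l/4}L-c'2^{l/2}L^2)]$. By Eq.~(\ref{block}),
$\Phi f(x)\ge-CLT^{1/3}$. Since $T\ge t_0$, the sum over $P$ is at most
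$\frac12e^{-L}e^{\Phi f(x)}$ for large $L$. This proves Eq.~(\ref{local}). Its
translates to the points of $\ell\mathbb Z$ hold in the same way.

\emph{All blocks.} There are $k_*\le C\ln\Lambda$ blocks between $s$ and $t$.
In the $k$th one, counted backward from $t$, restrict the integrations to
$I_k=[-kL\ell_*,kL\ell_*]$. Let $\tilde h[f]$ be the resulting height at
$(0,t)$, starting from the profile $f$ at time $s$.

Consider the event that the hypotheses of Eq.~(\ref{local}) hold, for both
$h_{\mathcal P}$ and $h^s_{\mathcal P}$, in every block $k$ and every cell
that meets $I_{k-1}$, and that
$\sup_{I_{k_*}}|h_{\mathcal P}(\cdot,s)|\le Ls^{1/3}$. This involves at most
$(L\Lambda)^C$ cells. By Lemma~3 it fails with probability at most
$Ce^{-cL^{3/2}}$, if $C_1$ is large.

The restricted maps are monotone, and each block contracts supremum distances
by its factor $\theta$. On this event we therefore have
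\[
0\le h_{\mathcal P}(0,t)-\tilde h[h_{\mathcal P}(\cdot,s)]\le k_*e^{-L},\qquad
0\le h^s_{\mathcal P}(0,t)-\tilde h[0]\le k_*e^{-L},
\]
and $|\tilde h[h_{\mathcal P}(\cdot,s)]-\tilde h[0]|\le\Lambda^{-\kappa}Ls^{1/3}$.
Letting $\omega\to\infty$ proves the first bound.

For the second bound, let $\tilde u_j$ and $\tilde u'_j$ be the restricted
schemes for the two noises, started from $u_{\mathcal P}(\cdot,s)$. In this
paragraph the constants may depend on $s$, $t$ and $L$. The resampled region
is at positive distance from $I_{k_*}$. The kernels $K_j$ and $K'_j$ share the
contribution of the Brownian bridges that avoid it. Hence
\[
\EE|K_j-K'_j|(x,x')\le Ce^{-c/\tau_j}p_{\tau_j}(x'-x),\qquad x,x'\in I_{k_*}.
\]
By independence and $|a^\theta-b^\theta|\le|a-b|^\theta$, the errors
$d_j=\sup_{I_{k_*}}\EE|\tilde u_j-\tilde u'_j|$ obey
\[
d_{j+1}\le Ce^{-c/\tau_j}+e^{(s_{j+1}-s_j)/12}d_j^{\theta_j}.
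\]
Since $\prod\theta_j=\Lambda^{-\kappa}$ and $\tau_j\le C2^{-\omega}$, the final
error is at most $C2^\omega\exp(-c2^\omega)$, which tends to zero. On the event
above, $u_{\mathcal P}\le\exp(k_*e^{-L})\tilde u$ at $(0,t)$, and always
$\tilde u'\le u'_{\mathcal P}$. In the limit this gives $h\le h'+k_*e^{-L}$
with the stated probability. The two noises play symmetric roles, and
$k_*e^{-L}\le e^{-L/2}$. $\square$

\section{Long times}

We can now prove the Theorem. Since Lemma~4 holds for all
$L\ge C_1\ln\Lambda$, it implies
\begin{equation}\label{forget}
\|h(x,t)-h^s(x,t)\|_*\le C\Lambda^{-\kappa-1/3}t^{1/3}\ln\Lambda .
\end{equation}
The field $h^s$ is independent of $h(\cdot,s)$. Part (d) thus follows from
Eqs.~(\ref{size}) and (\ref{forget}) by the Cauchy-Schwarz inequality.

\emph{The limit.} Fix $\epsilon\le1/2$, put $s=\epsilon t$, and let
$x=r\ell(t)$ with $r$ in a bounded set. In this paragraph and the next,
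constants may depend on $\epsilon$ and on that set. Let $\bar h$ be the scheme
started from zero at time $s$, with the $m$ steps
$[\sigma_kt,\sigma_{k+1}t]$. Their relative length $\delta$ is comparable to
$1/m$. Let $\mathcal P$ be a fine partition that refines these steps, and form
both schemes with the same $R$. Applying Lemma~2 to each of the $m$ steps, we
have
\[
J=\sum_k\sigma_{k+1}^\kappa J_k,\qquad
\bar J:=\sum_k\sigma_{k+1}^\kappa\bar J_k .
\]
The maximum of $J$ over laws ending at $x$ is $h^s_{\mathcal P}(x,t)$. By
Eq.~(\ref{l1}) and its equality case, the maximum of $\bar J$ is $\bar h(x,t)$.

Put $\mathcal N=t^{1/3}+\sum_kN_k$ and $\mathcal K=\sum_k\mathcal K_k$. For
$t\ge m$ we have $\|\mathcal N\|_*\le Ct^{1/3}m^{2/3}\ln m$. The Cauchy-Schwarz
inequality for the increments of the path gives
$\sum_kG_k\le C(t^{1/3}+\mathcal K)$. For large $m$, Eq.~(\ref{l2}) then gives
\[
\bar J\le C\mathcal N-c\mathcal K,\qquad
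\sum_k\sigma_{k+1}^\kappa|\bar J_k|
\le2\sum_k\sigma_{k+1}^\kappa(N_k+3\delta G_k)-\bar J
\le C(\mathcal N+|\bar J|).
\]
Summing Eq.~(\ref{l3}), we find $|J-\bar J|\le C(\mathcal N+|\bar J|)/m$ for
every $Q$. The functions $b\mapsto b\pm C(\mathcal N+|b|)/m$ are increasing, so
the same inequality holds between the maxima. We may then replace $|\bar h|$ by
$|h^s_{\mathcal P}|$ on its right side, and Lemma~3 yields
\begin{equation}\label{coarse}
\|h^s_{\mathcal P}(x,t)-\bar h(x,t)\|_*\le Cm^{-1/4}t^{1/3}.
\end{equation}

The law of $\bar h$ does not depend on $\mathcal P$. By (F3) and Skorokhod's
representation, we may assume that its $m$ rescaled fields $R$ converge locally
uniformly along any sequence $t\to\infty$. By Eqs.~(\ref{union}) and
(\ref{box}), we may also assume that they obey a common linear growth bound.
The kernels in Eq.~(\ref{scheme}) are Gaussian up to these fields. Laplace's
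method, applied $m$ times, shows that $t^{-1/3}\bar h(r\ell(t),t)$ converges
locally uniformly to $\hh_{\epsilon,m}(r)$.

Fix finitely many values of $r$. Measure the distance between two laws by the
infimum, over couplings, of the norm $\|\cdot\|_*$ of the difference. This
distance is lower semicontinuous under convergence in law. By Lemma~1 and
Eqs.~(\ref{forget}) and (\ref{coarse}), every subsequential limit $\hh$ of the
rescaled height satisfies
\begin{equation}\label{dist}
\mathrm{dist}(\hh,\hh_{\epsilon,m})\le C\epsilon^{1/3}+C_\epsilon m^{-1/4}.
\end{equation}
The limit is therefore unique. The same reasoning for $h^{\epsilon t}$ shows
that $\lim_m\hh_{\epsilon,m}$ exists in law. Equation~(\ref{size}) gives
tightness and the convergence of moments, which completes (a). The argument
also applies when the values of $r$ depend on $t$ and converge. Hence
$\mathcal C_t$ converges locally uniformly and $\mathcal C$ is continuous.

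\emph{The tail.} Put $a_k=\sigma_{k+1}^\kappa(\sigma_{k+1}-\sigma_k)^{1/3}$.
The choice $r_k=0$ in Eq.~(\ref{limit}) gives
$\hh_{\epsilon,m}(0)\ge\sum_ka_k\chi_k$, with independent Tracy-Widom variables
$\chi_k$. Conversely, when $r_m=0$ the quadratic terms in Eq.~(\ref{limit})
dominate a positive multiple of $\sum_kr_k^2$. So
$\hh_{\epsilon,m}(0)\le\sum_ka_kS_k$ with the independent variables
\[
S_k=(\sigma_{k+1}-\sigma_k)^{-1/3}
\sup_{y,y'}\big[\mathcal R_{\sigma_k,\sigma_{k+1}}(y,y')-c_{\epsilon,m}(y^2+y'^2)\big].
\]
By Eq.~(\ref{incr}), (F3) and chaining, the oscillation of $\mathcal R$ on a
small square of side $\rho$ has norm at most $C\rho^{1/2}$. A union bound over
such squares, followed by $\rho\to0$, gives
$\limsup b^{-3/2}\ln\PP(S_k>b)\le-\frac43$.

By H\"older's inequality, the minimum of $\sum b_k^{3/2}$ under the constraints
$b_k\ge0$ and $\sum a_kb_k=b$ is $b^{3/2}(\sum a_k^3)^{-1/2}$. The two bounds
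therefore have the same tail exponent, and
\[
\lim_{b\to\infty}b^{-3/2}\ln\PP(\hh_{\epsilon,m}(0)>b)
=-\tfrac43\Big(\sum_ka_k^3\Big)^{-1/2}.
\]
As $m\to\infty$ and $\epsilon\to0$, the sum tends to
$\int_0^1\sigma^{3\kappa}d\sigma=1/(1+3\kappa)$.

Let $\varepsilon$ be twice the right side of Eq.~(\ref{dist}). In a suitable
coupling, $|\hh(0)-\hh_{\epsilon,m}(0)|>\eta b$ has probability at most
$2\exp[-(\eta b/\varepsilon)^{3/2}]$. For fixed $\eta>0$ and small
$\varepsilon$ this is negligible against the tail just computed. Letting
$\eta\to0$ at the end proves Eq.~(\ref{tail}). In particular $\hh(0)$ is not
constant, so $\mathcal C(0)>0$.

\emph{Decay of correlations.} By Eq.~(\ref{size}) it is enough to consider
large $r$. Choose $b>0$ with $b(\gamma-2/3)<1$ and $a<b(2\kappa+2/3)$, which is
possible under the hypothesis of (c). Take $s=tr^{-b}$ if this is at least
$2t_0$, and $s=t_0$ otherwise. Take $L=\ln^2r$. The strips of Lemma~4 centered
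at $0$ and at $r\ell(t)$ are then disjoint.

Let $h_1$ and $h_2$ be the heights at these two points at time $t$. Let
$\mathcal G$ be the $\sigma$-field of the noise after time $s$. Then
\[
\Cov[h_1,h_2]=\EE\,\Cov[h_1,h_2\,|\,\mathcal G]
+\Cov\big[\EE(h_1|\mathcal G),\EE(h_2|\mathcal G)\big].
\]
The first term vanishes if $s=t_0$. Otherwise, since $h^s$ is
$\mathcal G$-measurable, Eq.~(\ref{forget}) bounds it by
\[
\|h(0,t)-h^s(0,t)\|_2^2\le Ct^{2/3}r^{-b(2\kappa+2/3)}\ln^2r .
\]
For the second term, let $\hat h_i$ be the average of $h_i$ over the noise
after time $s$ outside its strip. Lemma~4 and Eq.~(\ref{size}) give
$\|h_i-\hat h_i\|_2\le Ct^{1/3}e^{-cL}$. The variables
$\EE(\hat h_i|\mathcal G)$ depend on disjoint parts of the noise and are
independent. The second term is thus at most $Ct^{2/3}e^{-c\ln^2r}$. This
proves Eq.~(\ref{decay}) and the Theorem. $\square$

\section{Summary and Conclusions}

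On an expanding line, the KPZ equation with dilution has the classical
exponents for every growth index. Noise moves the decorrelation threshold from
$1/2$ to $2/3$. Above the threshold the covariance takes the white form of
Eq.~(\ref{white}), whose exponent $4/3$ keeps no trace of early times. These
properties coexist with an exact Galilean symmetry, so the apparent conflict
between scaling and symmetry raised in Ref.~\cite{open} does not arise.

Dilution does not, however, restore the classical height distribution. In our
units the flat interface on a fixed line has tail constant $4/3$, while
Eq.~(\ref{tail}) with $\kappa=\gamma$ gives $\frac43\sqrt{1+3\gamma}$. Each
growth index thus has its own limit law. For a front whose length grows
linearly, as the rim of a colony spreading at constant speed, the model
predicts decorrelation and a tail constant twice the classical one. Whether a
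given colony or lattice model follows Eq.~(\ref{kpz}) is a separate question.

Our results are for flat initial data on the infinite line. We have not
treated finite rings, higher dimensions or quenched disorder. The decay rates
in (c) and (d) are proved only as upper bounds. For $\gamma>2/3$ we expect
both exponents to be sharp, as the linear theory suggests for the second.

\end{document}
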